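\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}

\title{Big polynomial rings via translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erman, Sam, and Snowden proved that, over any field, the graded inverse limit of the polynomial rings in $n$ variables is again a polynomial ring. We give a short proof, using only the chain rule and a relation of minimal degree. The proof also covers ultraproducts, as well as bounded inverse limits over an arbitrary domain, a case that those authors left open.
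\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

Fix a field $\bk$. Let $\bR_d$ be the space of all formal sums $\sum c_e x^e$, where $c_e \in \bk$ and $x^e$ runs over the monomials of degree $d$ in $x_1, x_2, \ldots$. The ring $\bR=\bigoplus_{d \ge 0} \bR_d$ is the graded inverse limit of the rings $\bk[x_1, \ldots, x_n]$. The purpose of this paper is to give a simple proof of the following theorem of Erman--Sam--Snowden \cite[Theorem~1.1]{imperfect}:

\begin{theorem} \label{mainthm}
Over every field $\bk$, the graded $\bk$-algebra $\bR$ is isomorphic to a polynomial ring.
\end{theorem}

The proof consists of \S\ref{s:hasse}, \S\ref{s:poly}, and \S\ref{ss:inverse}, and it quotes no outside results. The remainder of \S\ref{s:app} applies the same argument to other rings.

\subsection{Motivation}

There are two reasons to look for a new proof.

(a) The theorem is useful. Its first version \cite{stillman}, for perfect fields, gave new proofs of Stillman's conjecture, which had been settled by Ananyan--Hochster \cite{ananyan-hochster}. It has since been applied to Gr\"obner bases \cite{draisma-lason-leykin} and to loci of bounded strength \cite{baily-danelon}. As far as we know, however, the only earlier proof valid over all fields is the rather intricate one in \cite{imperfect}.

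(b) The geometric proof of Stillman's conjecture in \cite[\S 5]{stillman} uses a subring $\bR^{\flat} \subset \bR$, attached to a domain $A$ with fraction field $\bk$. In characteristic~$p$, this ring is shown to be polynomial in \cite[\S 6.2]{imperfect} under an extra condition on $A$, and the case $A=\bF_p[t_i^2,t_i^3]_{i \ge 1}$ is posed as an open problem in \cite[\S 6.3]{imperfect}. The present argument needs no condition on $A$; see Theorem~\ref{thm:bounded}.

\subsection{Overview of proof}

The framework comes from \cite[\S 2]{stillman}. Given a graded ring $R$, one lifts a basis of $R_+/R_+^2$ to a generating set, and rules out a relation of minimal degree by means of Hasse derivations of negative degree. In characteristic~$p$, the criterion proved there requires that an element killed by the first order parts of all these Hasse derivations be a linear combination of $p$th powers. For $\bR$, the derivatives in the variables do not suffice to check this. If $a_1, a_2, \ldots \in \bk$ are linearly independent over $\bk^p$, then $f=\sum a_i x_i^p$ is killed by each $\partial/\partial x_i$ without being such a combination. In \cite[\S\S 2--5]{imperfect}, this is overcome by factoring the Frobenius map, axiomatizing how Hasse derivations interact with the two factors, and choosing generators compatible with a resulting filtration. The generators are then adjoined one at a time, in a nested induction that ends with five cases.

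We use a weaker hypothesis. View a Hasse derivation as a single homomorphism $R \to R[t]$, such as the translation $x_i \mapsto x_i+t$, and ask only that \emph{the elements fixed by all of these homomorphisms be scalars}. For $\bR$ this is obvious; for instance, translating $x_i$ sends the above $f$ to $f+a_it^p$. Theorem~\ref{thm:poly} says that this hypothesis already forces $R$ to be a polynomial ring.

The hypothesis survives extension of scalars, so we can take $\bk$ perfect. The main idea is then to write $R=P/J$, with $P$ a polynomial ring and $J \subset P_+^2$, and to work in $P$ instead of $R$. The Hasse derivations lift to $P$, and a relation $F \in J$ of minimal degree is fixed by the lifts. It follows that a suitable non-zero partial derivative of $F$ is fixed too, or else that $F$ has a $p$th root that is fixed. By the hypothesis, this new element is again a relation, which contradicts minimality. Since roots are only ever extracted in $P$, we never need to know which elements of $R$ are $p$th powers.

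The individual ingredients are familiar. The description of Hasse derivations as homomorphisms and the passage to a perfect field both appear in remarks in \cite[\S 2]{stillman}, and lifting to a polynomial presentation is a standard device. Differentiating a relation of minimal degree goes back at least to Chevalley \cite{chevalley}. The alternative between a non-zero derivative and a $p$th root is classical, and is used in related settings in \cite{draisma,bdlz}. The computation in Lemma~\ref{lem:key} is a variant of the well-known fact that a unipotent triangular substitution commutes with differentiation in its last variable. What we believe to be new is the criterion in positive characteristic, and its proof through the invariance of a minimal relation.

\subsection{Notation and conventions}

Rings are commutative. A graded ring $R$ is always of the form $\bigoplus_{d \ge 0} R_d$ with $R_0=\bk$ a field. We put $R_+=\bigoplus_{d>0} R_d$, and $R_d=0$ for $d<0$. A polynomial ring may have any number of variables, each homogeneous of some positive degree. The characteristic is arbitrary unless it is specified.

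\section{Hasse derivations} \label{s:hasse}

Only Hasse derivations that are homogeneous of negative degree will be needed, so we build this into the definition.

\begin{definition} \label{def:hasse}
A {\bf Hasse derivation} of a graded ring $R$ is a $\bk$-algebra homomorphism
\[
\tau \colon R \to R[t], \qquad \tau(f)=f+\tau_1(f)\,t+\tau_2(f)\,t^2+\cdots,
\]
that preserves degrees when $t$ is given some degree $m \ge 1$. Thus $\tau_n(R_d) \subset R_{d-nm}$. We say that $\tau$ {\bf fixes} $f$ if $\tau(f)=f$. For a set $\cD$ of Hasse derivations, $R^{\cD}$ denotes the graded subalgebra of elements fixed by every member of $\cD$.
\end{definition}

\begin{example} \label{ex:translate}
Suppose that $R=B[x]$, where $B$ is a graded subring and $x$ is an indeterminate over $B$ of positive degree. The {\bf translation} $f(x) \mapsto f(x+t)$ is a Hasse derivation, with $\deg(t)=\deg(x)$. It fixes precisely the elements of $B$: if $f(x+t)=f(x)$, then setting $x=0$ gives $f(t)=f(0)$.
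\end{example}

The following lemma contains the only computation in the proof.

\begin{lemma} \label{lem:key}
Let $P=\bk[X_i]_{i \in I}$ be a polynomial ring over a perfect field, and let $F \in P_+^2$ be non-zero and homogeneous. Then there is a non-zero homogeneous $H \in P$, with $0<\deg(H)<\deg(F)$, such that every Hasse derivation of $P$ fixing $F$ also fixes $H$.
\end{lemma}

\begin{proof}
Put $d_i=\deg(X_i)$ and $F_i=\partial F/\partial X_i$. First suppose that every $F_i$ vanishes. Then $\bk$ has characteristic $p>0$ and all exponents in $F$ are divisible by $p$. As $\bk$ is perfect, $F=H^p$ with $H$ homogeneous of degree $\deg(F)/p$. If $\tau$ fixes $F$, then $(\tau(H)-H)^p=\tau(F)-F=0$ in the domain $P[t]$, and so $\tau$ fixes $H$.

Now suppose that some $F_i$ is non-zero. Among the finitely many indices with this property, choose $j$ with $d_j$ maximal, and put $H=F_j$. This is homogeneous of degree $\deg(F)-d_j$, which is positive since $F \in P_+^2$. Suppose that $\tau$ fixes $F$. The polynomial $\tau(F)$ is obtained by substituting $\tau(X_i)$ for $X_i$ in $F$, so the chain rule gives
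\[
H=\frac{\partial\, \tau(F)}{\partial X_j}=\sum_{i \in I} \tau(F_i) \cdot \frac{\partial\, \tau(X_i)}{\partial X_j}.
\]
If $d_i>d_j$, then $F_i=0$ by the choice of $j$. If $d_i \le d_j$, then the coefficients $\tau_n(X_i)$ with $n \ge 1$ have degree less than $d_j$, and so do not involve $X_j$; in this case $\partial \tau(X_i)/\partial X_j$ is $1$ for $i=j$ and $0$ otherwise. The sum is therefore $\tau(F_j)=\tau(H)$, and so $\tau$ fixes $H$.
\end{proof}

\section{The polynomiality theorem} \label{s:poly}

\subsection{Statement and initial reductions}

Our criterion is the following:

\begin{theorem} \label{thm:poly}
A graded ring $R$ with $R_0=\bk$ a field is a polynomial ring if and only if $R^{\cD}=\bk$ for some set $\cD$ of Hasse derivations. When this holds, any homogeneous elements of $R_+$ lifting a basis of $R_+/R_+^2$ can be taken as the variables.
\end{theorem}

If $R$ is a polynomial ring, the translations in its variables form such a set $\cD$, by Example~\ref{ex:translate}. For the rest of this section, we assume conversely that $R^{\cD}=\bk$.

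Let $\{f_i\}_{i \in I}$ be homogeneous elements of $R_+$ lifting a basis of $R_+/R_+^2$. Put $P=\bk[X_i]_{i \in I}$ with $\deg(X_i)=\deg(f_i)$. Let $\pi \colon P \to R$ be the $\bk$-algebra homomorphism sending $X_i$ to $f_i$, and let $J$ be its kernel, a homogeneous ideal. Since the $f_i$ span $R_+/R_+^2$, induction on degree shows that $\pi$ is surjective. Since they are linearly independent in $R_+/R_+^2$, we have $J \subset P_+^2$. It remains to show that $J=0$.

For this we may assume that $\bk$ is perfect. Indeed, let $K$ be an algebraic closure of $\bk$. The surjection $K \otimes_{\bk} P \to K \otimes_{\bk} R$ has kernel $K \otimes_{\bk} J$, which lies in $(K \otimes_{\bk} P)_+^2$ and vanishes only if $J$ does. Each member of $\cD$ extends $K$-linearly to $K \otimes_{\bk} R$. If $\{c_a\}$ is a basis of $K$ over $\bk$, then $\sum c_a \otimes g_a$ is fixed by these extensions exactly when each $g_a$ lies in $R^{\cD}=\bk$. Their fixed ring is therefore $K$, and we can replace $\bk$ by $K$.

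\subsection{Proof that $J=0$}

Extend $\pi$ to a surjection $P[t] \to R[t]$ by $\pi(t)=t$. Given $\tau \in \cD$, give $t$ the corresponding degree. The element $\tau(f_i)$ is homogeneous of degree $\deg(f_i)$ and has constant term $f_i$. Lifting its coefficients, we obtain a preimage $\tilde{\tau}(X_i) \in P[t]$ that is homogeneous of the same degree and has constant term $X_i$. As $P$ is a polynomial ring, these choices define a Hasse derivation $\tilde{\tau}$ of $P$, and
\begin{equation} \label{eq:lift}
\pi \circ \tilde{\tau}=\tau \circ \pi.
\end{equation}

Suppose that $J \ne 0$, and let $F \in J$ be a non-zero homogeneous element of minimal degree. Let $\tau \in \cD$. By \eqref{eq:lift} we have $\pi(\tilde{\tau}(F))=0$, so every coefficient $\tilde{\tau}_n(F)$ lies in $J$. For $n \ge 1$ this coefficient has smaller degree than $F$, and so it vanishes. Thus $F$ is fixed by every $\tilde{\tau}$.

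Since $F \in P_+^2$, Lemma~\ref{lem:key} provides a non-zero homogeneous $H$, with $0<\deg(H)<\deg(F)$, that is also fixed by every $\tilde{\tau}$. By \eqref{eq:lift}, the element $\pi(H)$ lies in $R^{\cD} \cap R_+=0$. Hence $H \in J$, contrary to the minimality of $F$. We conclude that $J=0$, which proves Theorem~\ref{thm:poly}. \qed

\section{Applications} \label{s:app}

\subsection{Inverse limit rings} \label{ss:inverse}

As in \cite[\S 6.1]{imperfect}, we allow the variables to be indexed by an arbitrary set $\cU$. From now on, $\bR_d$ is the space of all formal $\bk$-linear combinations of degree $d$ monomials in $\{x_i\}_{i \in \cU}$, and $\bR=\bigoplus_{d \ge 0} \bR_d$. Theorem~\ref{mainthm} is the case $\cU=\{1,2,\ldots\}$ of the following:

\begin{theorem} \label{thm:inverse}
For every field $\bk$ and every set $\cU$, the $\bk$-algebra $\bR$ is a polynomial ring.
\end{theorem}

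\begin{proof}
For $i \in \cU$, let $B_i \subset \bR$ be the subring of elements in which $x_i$ does not appear. Each element of $\bR$ has bounded degree, and so is uniquely a polynomial in $x_i$ over $B_i$; that is, $\bR=B_i[x_i]$. Let $T_i$ be the translation $x_i \mapsto x_i+t$, and put $\cD=\{T_i\}_{i \in \cU}$. By Example~\ref{ex:translate} we have $\bR^{\cD}=\bigcap_{i \in \cU} B_i=\bk$, so Theorem~\ref{thm:poly} applies.
\end{proof}

\subsection{Bounded inverse limit rings}

Let $A$ be a domain with fraction field $\bk$. Let $\bR^{\flat}$ be the graded $\bk$-subalgebra of those $f \in \bR$ for which there is a non-zero $b \in A$ such that all coefficients of $bf$ lie in $A$. The next theorem removes the condition $(C_{\kappa})$ imposed in \cite[\S 6.2]{imperfect}. In particular, it settles the examples left undecided in \cite[\S\S 6.3--6.4]{imperfect}.

\begin{theorem} \label{thm:bounded}
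Let $R$ be a graded $\bk$-subalgebra of $\bR$ such that $T_i(R) \subset R[t]$ for all $i \in \cU$. Then $R$ is a polynomial ring. In particular, $\bR^{\flat}$ is a polynomial ring for every domain $A$ and every set $\cU$.
\end{theorem}

\begin{proof}
The $T_i$ restrict to Hasse derivations of $R$ whose common fixed ring is $\bk$, so the first statement follows from Theorem~\ref{thm:poly}. By the binomial theorem, each scalar coefficient of $T_i(f)$ is an integer multiple of a coefficient of $f$. Hence $T_i(\bR^{\flat}) \subset \bR^{\flat}[t]$, which gives the second statement.
\end{proof}

\begin{remark}
For finite $\cU$, the first statement is classical: the work of Hironaka \cite{hironaka} and Giraud \cite{giraud} describes such subalgebras in terms of additive forms.
\end{remark}

\subsection{Ultraproducts}

Let $\{\bk_{\alpha}\}$ be a family of fields, and fix an ultrafilter on its index set. Let $\bS_d$ be the ultraproduct of the spaces $\bk_{\alpha}[x_1,x_2,\ldots]_d$. Then $\bS=\bigoplus_{d \ge 0} \bS_d$ is a graded ring, and $\bS_0$ is a field. We recover the result of \cite[\S 6.5]{imperfect}, from which the uniform existence of small subalgebras over all fields is deduced in \cite[\S 6.6]{imperfect}.

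\begin{theorem}
The graded ultraproduct $\bS$ is a polynomial ring over $\bS_0$.
\end{theorem}

\begin{proof}
Let $f=(f_{\alpha})$ be a non-zero element of $\bS_d$ with $d>0$; we may take every $f_{\alpha}$ to be non-zero. By Theorem~\ref{thm:poly}, it is enough to find a Hasse derivation of $\bS$ that does not fix $f$. Let $\tau^{\alpha}$ be the translation in some variable that appears in $f_{\alpha}$. Applying the maps $\tau^{\alpha}_n$ componentwise defines a Hasse derivation $\tau$ of $\bS$. For each $\alpha$ there is some $1 \le n \le d$ with $\tau^{\alpha}_n(f_{\alpha}) \ne 0$. One of these finitely many values of $n$ works for a set of indices belonging to the ultrafilter, and for this value $\tau_n(f) \ne 0$.
\end{proof}

\subsection{$F$-factorizations}

Finally, we explain how the abstract criterion \cite[Theorem~5.1]{imperfect} follows from Theorem~\ref{thm:poly}. Its substantial direction asserts that a graded ring with an ``$F$-factorization'' $(\phi,\sigma)$ and an ``admissible'' set $\cD$ is a polynomial ring. The hypotheses below are a subset of the axioms defining these notions \cite[Definitions~2.1 and~4.1]{imperfect}.

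\begin{proposition}
Let $R$ be a graded ring of characteristic $p>0$, let $\phi$ and $\sigma$ be ring endomorphisms of $R$, and let $\cD$ be a set of Hasse derivations of $R$. Assume:
\begin{itemize}
\item[(a)] $\phi$ is injective and preserves degrees, and $\phi(\sigma(g))=g^p$ for all $g \in R$.
\item[(b)] $\phi$ commutes with $\tau_n$ for all $\tau \in \cD$ and $n \ge 1$.
\item[(c)] If $f$ is homogeneous and $\tau_1(f)=0$ for all $\tau \in \cD$, then $f$ is in the image of $\sigma$.
\end{itemize}
Then $R^{\cD}=\bk$, and so $R$ is a polynomial ring.
\end{proposition}

\begin{proof}
Suppose that $R^{\cD} \ne \bk$. Choose a non-zero homogeneous $f \in R_+$ of minimal degree such that $f^q \in R^{\cD}$ for some $q=p^r$ with $r \ge 0$. For $\tau \in \cD$, comparing coefficients of $t^q$ in $\tau(f)^q=f^q$ gives $\tau_1(f)^q=0$. It follows that $\tau_1(f)=0$: in positive degree this is by the minimality of $f$, and in degree zero it is because $\bk$ is a field. By (c), we can write $f=\sigma(g)$. By (a), the map $\sigma$ multiplies degrees by $p$, so we can take $g$ homogeneous of degree $\deg(f)/p$. But $g \ne 0$, and $g^{pq}=\phi(f^q)$ lies in $R^{\cD}$ by (b). This contradicts the choice of $f$.
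\end{proof}

\end{document}
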